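# Power-law conductivity and wave-packet trapping at the critical tilt of disordered two-dimensional Dirac fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of a disordered two-dimensional Dirac node have found a spike in the conductivity along the tilt at the boundary between types I and II, and have fitted its growth to a logarithm. We determine the scaling at the spike without expanding in the disorder. For a continuum node in any smooth, nondegenerate random potential, we prove that the conductivity diverges at least as $\eta^{-1/2}$, where $\eta$ is the level broadening. After an energy average, the same bound holds for type-I nodes within a distance of order $\eta$ of the critical tilt. The exponent is exact for Gaussian disorder of any strength on a cylinder of any width, and for a family of disordered superlattices in the plane. Surprisingly, the divergence does not signal delocalization. On the cylinder the spectrum is purely absolutely continuous, yet every wave packet remains confined forever.

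## I. Introduction

Disorder usually localizes electrons in two dimensions. A single upright Dirac node in a scalar potential is an exception, and numerical studies find that its conductivity grows logarithmically with system size [1,2]. Ref. [3] reviews the subject.

Many Dirac materials have tilted cones. At the critical tilt $\lambda=1$, also called type III, one branch of the dispersion becomes flat along a line [4]. Approximate theories give different pictures of this point. Boltzmann theory finds that only the conductivity across the tilt diverges [5], and a constant relaxation time gives a dip at the nodal energy [6]. The Born approximation with a momentum cutoff gives a dip for point impurities and a peak for Coulomb impurities [7].

Nanda and Hosur [8] evaluated the Kubo formula numerically for impurities with a Gaussian profile. For a single node they fitted $g_{xx}=a_0+a_1\log L$ at every tilt, found a spike in $a_1$ at $\lambda=1$, and concluded that the node is always delocalized. Their analytical treatment of the spike assumes weak scattering.

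In this work we prove that the continuum conductivity diverges at the critical tilt, and that it does so as a power law. We also show that the carriers there can be trapped in real space while the spectrum looks metallic.

Several of our tools have earlier origins. Treating $x$ as a time is familiar from the chiral metal [9]. We also use a Mazur-type inequality [10], a Nash-type decay estimate [11], the complex contours of nonadiabatic transition theory [12] and Kato's positive-commutator argument [13]. The closest analogue of the trapping occurs for internal waves, where a cascade to short wavelengths produces continuous spectrum in a bounded region [14].

## II. Results

### A. Setup

We set $\hbar=v_F=1$ and write $\boldsymbol k\cdot\boldsymbol\sigma+\lambda k_x+V$ in the eigenbasis of $\sigma_x$:

$$
H=H_0+V,\qquad H_0=\begin{pmatrix}(1+\lambda)k_x&k_y\\ k_y&-(1-\lambda)k_x\end{pmatrix}. \tag{1}
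$$

It acts on spinors $\psi=(u,p)$ on $\mathbb R\times Y$, where $Y$ is the real line or a circle of circumference $L_y$. There is no momentum cutoff. The potential is a real, locally Lipschitz random field with a translation-invariant law. Since smooth cutoffs at radius $R$ commute with $H$ up to $O(1/R)$, $H$ is self-adjoint on its maximal domain.

In units of $e^2/h$, the Kubo–Greenwood conductivity is

$$
g_{xx}(E,\eta)=2\,\tau(v_xAv_xA),\qquad A=\operatorname{Im}G,\quad G=(H-E-i\eta)^{-1}. \tag{2}
$$

Here $v_x=\partial H_0/\partial k_x$, and $\tau$ is the disorder-averaged trace per unit area. We write $\|X\|_\tau^2=\tau(X^*X)$, $W=V-E$ and $w=W-i\eta$. Positive constants $c,C$ never depend on $\eta$.

The broadening is our infrared scale. If it is tied to a power of $L$, the logarithmic fit of Ref. [8] becomes a logarithm of $1/\eta$.

Our main example is the **Gaussian ensemble**: white noise of any nonzero strength convolved with $e^{-r^2/2l_0^2}$. It is the dense limit of Gaussian-profile impurities with random signs.

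### B. Single node

#### 1. Transmission

At $\lambda=1$ the velocity is $v_x=2\Pi\ge0$, where $\Pi$ projects onto $u$. Eliminating $p$ from $(H-E-i\eta)\psi=0$ gives

$$
2i\,\partial_xu=hu,\qquad h=w-k_yw^{-1}k_y. \tag{3}
$$

Its propagator $U(x,x')$ is a contraction on $L^2(Y)$ for $x\geq x'$. Appendix A shows that

$$
g_{xx}=\int_0^\infty\mathcal T(x)\,dx,\qquad \mathcal T(x)=\mathbb E\sum_j\|U(x,0)\phi_j\|^2, \tag{4}
$$

where $\{\phi_j\}$ is an orthonormal basis for a unit interval of $Y$. Thus $\mathcal T$ is the transmission per unit width.

#### 2. Conductivity

Let $M(\boldsymbol r)$ be one plus the supremum of $|W|+|\nabla W|+|\nabla^2W|$ within distance 2 of $\boldsymbol r$. Call a $C^2$ potential *nondegenerate at $E$* if

$$
\mathbb E M(0)^6<\infty,\qquad \mathbb E\big[M(0)^6;\ |W(0)|\le s\big]\le Cs\quad\text{for all } s>0. \tag{5}
$$

This holds at every $E$ if $V$ is uniformly bounded in $C^2$ and $V(0)$ has a bounded density. It also holds at every $E$ for the Gaussian ensemble, because $\mathbb E[M^6\mid V(0)=v]\le C(1+v^6)$.

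**Theorem 1.** *Let $\lambda=1$ and let $V$ be nondegenerate at $E$, in the plane or on a cylinder. For all small $\eta$,*

$$
g_{xx}(E,\eta)\ge c\,\eta^{-1/2}. \tag{6}
$$

In the language of the logarithmic fit, $a_1$ is infinite at the critical tilt. The enhancement is already present for type-I nodes, whose density of states is finite.

**Theorem 2.** *Let $V$ be uniformly bounded and Lipschitz in the plane, and let $J$ be any open energy interval. There are constants $c,c'>0$, independent of $\lambda$, such that for all small $\eta$,*

$$
\int_J g_{xx}(E,\eta)\,dE\ge c\,\eta^{-1/2}\qquad\text{whenever }0<1-\lambda\le c'\eta. \tag{7}
$$

The energy-averaged conductivity therefore reaches at least $c(1-\lambda)^{-1/2}$ at a broadening of order $1-\lambda$. No logarithmic upper bound can hold uniformly as $\lambda\uparrow1$.

**Theorem 3.** *At $\lambda=1$, the reverse bound $g_{xx}\le C\eta^{-1/2}$ holds for small $\eta$ in each of these cases.*

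*(a) $V$ is the Gaussian ensemble on a cylinder, with any strength, range, circumference and energy.*

*(b) $V$ is uniformly bounded and Lipschitz in the plane, and equals $E$ on a family of lines $x=x_j$ that meets every $x$-interval of some fixed length.*

Hence $g_{xx}\asymp\eta^{-1/2}$ in case (a), and in case (b) whenever (5) holds. An example of the latter is $W=B(\boldsymbol r)\sin(x+\theta)$. Here $\theta$ is a uniform phase, and $B\ge c$ is any independent stationary field that is uniformly bounded in $C^2$.

The following picture explains the exponent, although the proofs do not rely on it. At large momentum the energy shell is $2k_x\simeq k_y^2/W$, and the velocity along the tilt is about $|W/k_x|$. A carrier crosses a puddle within the time $1/\eta$ only if $|k_x|\lesssim1/\eta$. This leaves of order $\eta^{-1/2}$ channels per unit width. Their range is limited because at p–n junctions the flux escapes to infinite $|k_x|$.

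A superlattice shows this explicitly. Let $V=V(x)$ be smooth and periodic with a random offset, and let $W$ have zeros, all of them simple. In the plane, Eq. (3) gives

$$
|U(x,0)|^2=e^{-\eta x-k_y^2I(x)},\qquad I(x)=\int_0^x\frac{\eta\,dx'}{W^2+\eta^2}.
$$

As $\eta\to0$, each junction transmits the Klein fraction $e^{-\pi k_y^2/|V'|}$ [15], but the remainder is never reflected.

Integrating over $k_y$ gives $\mathcal T=e^{-\eta x}\,\mathbb E(4\pi I)^{-1/2}$. A period of length $\ell$ adds $\pi\nu\ell+o(1)$ to $I$, where $\nu$ is the probability density of $V(0)$ at $E$. We split (4) at $x=\ell$, rescale $x$ by $\eta$ in the second part, and use dominated convergence:

$$
\lim_{\eta\to0}\sqrt\eta\,g_{xx}=\frac1{2\sqrt\pi}\left[\frac1{\sqrt\nu}+\int_0^\ell\mathbb E\Big(\int_0^xW^{-2}dx'\Big)^{-1/2}dx\right]. \tag{8}
$$

#### 3. Spectrum and wave packets

**Theorem 4.** *Let $\lambda=1$ and let $V$ be the Gaussian ensemble on a cylinder. Almost surely, the spectrum of $H$ is purely absolutely continuous, and every state $\Psi\in L^2$ satisfies*

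$$
\lim_{X\to\infty}\ \sup_{t\ge0}\ \big\|1_{|x|>X}\,e^{-iHt}\Psi\big\|=0. \tag{9}
$$

For an elliptic Hamiltonian, such as a type-I node, these two properties exclude each other. They coexist here because a bounded region supports infinitely many states in a finite energy window. The divergence (6) reflects the number of carriers, each of which stays confined.

## III. Conclusion

In summary, the conductivity spike of a continuum Dirac node is a power-law divergence. The lower bound $\eta^{-1/2}$ holds at any disorder strength and extends, after energy averaging, to nearby type-I tilts. For Gaussian disorder on cylinders the exponent is exact, and the node traps every wave packet.

We have not proved the upper bound or the trapping for isotropic disorder in the infinite plane, since our constants on the cylinder depend on $L_y$. We have not treated the limit $\eta\to0$ at fixed $\lambda<1$, or two nodes. With a momentum cutoff $\Lambda$ we expect the power law only for $\eta\gtrsim|\nabla V|/\Lambda$, so our results do not conflict with the finite-cutoff data of Ref. [8].

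## Appendix A: Transfer operator

At $\lambda=1$, the equation $(H-E-i\eta)\psi=f$ reads

$$
2\partial_xu+\partial_yp+iwu=if_1,\qquad \partial_yu+iwp=if_2. \tag{A1}
$$

Suppose that $\psi$ and $f$ are square integrable on a strip. After mollifying, multiply by $\bar u$ and $\bar p$, add, and take the real part. This shows that $x\mapsto u(x)\in L^2(Y)$ is continuous and that

$$
\frac d{dx}\|u(x)\|^2=-\eta\|\psi(x)\|^2-\operatorname{Im}\langle\psi(x),f(x)\rangle. \tag{A2}
$$

If $\psi\in L^2$ and $f=0$ for $x<x'$, then $\|u\|^2$ is nonincreasing and integrable on $(-\infty,x')$. Hence $\psi$ vanishes there, so $G$ propagates only to the right.

For smooth compactly supported $\phi$, let $\psi_0=\chi(x)(\phi,i\phi'/w)$, where $\chi$ is a cutoff with $\chi(x')=1$. Then

$$
\psi=\psi_0-G\,1_{x>x'}(H-E-i\eta)\psi_0
$$

solves the homogeneous equation for $x>x'$, with $u(x')=\phi$. By (A2), it is the only square-integrable solution, and

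$$
\|u(x)\|^2=\eta\int_x^\infty\|\psi(t)\|^2dt\le e^{-\eta(x-x')}\|\phi\|^2. \tag{A3}
$$

The construction therefore extends to all $\phi\in L^2(Y)$ and defines $U(x,x')$. Comparing with a trial spinor $(u_0,i\partial_yu_0/w)$ in (A2) gives

$$
\|U(x,x')u_0(x')-u_0(x)\|\le\frac12\int_{x'}^x\|(2k_x+h)u_0\|\,dt. \tag{A4}
$$

By Duhamel's formula, $\Pi G\Pi$ has kernel $\frac i2U(x,x')$ for $x>x'$ and zero otherwise. So $\Pi A\Pi$ is self-adjoint with kernel $\frac14U(x,x')$ for $x>x'$. Since $g_{xx}=8\|\Pi A\Pi\|_\tau^2$, Eq. (4) follows.

## Appendix B: Lower bounds on the conductivity

Throughout this appendix, $K=1/\eta$ is large.

### 1. $\lambda=1$: proof of Theorem 1

Rescale lengths so that $L_y\ge2$. We first bound the density carried by momenta $|k_x|\lesssim K$.

**Lemma 1.** *Fix $\boldsymbol r_0=(x_0,y_0)$ with $x_0\ge1/K$, and put $M=M(\boldsymbol r_0)$ and $s=|W(\boldsymbol r_0)|$. Let $\gamma\in C^1$ be supported in $[x_0-1/K,x_0]$, with $|\gamma|\le K$ and $|\gamma'|\le K^2$. For any solution on $x>0$ with $\|u(0)\|\le1$, the average $\psi_\gamma(y)=\int\gamma(x)\psi(x,y)\,dx$ obeys*

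$$
|\psi_\gamma(y_0)|^2\le D:=\begin{cases}CM^2K^{3/2}s^{-1/2},&s\ge10MK^{-1/2},\\ CMK^2,&\text{otherwise}.\end{cases}
$$

*Proof.* By (A3), $\|u(x)\|\le1$ and $\int\|\psi\|^2dx\le K$. Average (A1) against $\gamma$ and integrate $\partial_xu$ by parts. In $L^2([y_0-1,y_0+1])$ this gives

$$
\|u_\gamma\|\le1,\quad\|p_\gamma\|\le K,\quad\|u_\gamma'\|\le MK,\quad\|p_\gamma'\|\le3MK.
$$

The Sobolev inequality yields $|u_\gamma(y_0)|^2\le CMK$ and $|p_\gamma(y_0)|^2\le CMK^2$. It remains to improve the last bound when $s\ge10MK^{-1/2}$.

Set $d=(Ks)^{-1/2}\le1$ and $t=|\partial_yW(\boldsymbol r_0)|$. Then $M/K\le s/10$ and $Md^2\le s/100$. Take $y$ at distance between $d/2$ and $d$ from $y_0$, on a side where the linear Taylor term does not decrease $|W|$. For such $y$ and for $x\in\operatorname{supp}\gamma$,

$$
|W|\ge(s+td)/2,\qquad d\,|\partial_yW|\le s+td.
$$

Let $\beta(y)\geq0$ be a bump on this interval with $\int\beta=1$, $\beta\le C/d$ and $|\beta'|\le C/d^2$. Since $p=i\partial_yu/w$,

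$$
\Big|\int\beta p_\gamma\,dy\Big|=\Big|\iint\gamma\,u\,\partial_y(\beta/w)\,dx\,dy\Big|\le\frac C{sd^{3/2}}.
$$

Also $|p_\gamma(y_0)-\int\beta p_\gamma|\le3MK\sqrt d$. Both bounds are at most $CMK^{3/4}s^{-1/4}$. ∎

Dyadic decomposition in $s$ and $M$ turns (5) into

$$
\mathbb E[M^4s^{-1/2}]<\infty,\qquad \mathbb E[M^3;\ s<10MK^{-1/2}]\le CK^{-1/2}.
$$

Hence $\mathbb E[M^2D]\le CK^{3/2}$.

*Loss of filtered flux.* Take a smooth $\rho\ge0$ supported in $[0,1]$ with $\int\rho=1$. Let $\tilde\psi$ be the convolution of $\psi$ in $x$ with $K\rho(Kx)$. For $x>1/K$ it solves (A1) with source

$$
f(x,y)=\int K\rho\big(K(x-x')\big)\,[V(x,y)-V(x',y)]\,\psi(x',y)\,dx'.
$$

At each point, the kernels defining $\tilde\psi$ and $f$ are respectively $C$ and $CM/K$ times a function $\gamma$ allowed in Lemma 1. The linear maps $u(0)\mapsto\tilde\psi(x,y)$ and $u(0)\mapsto f(x,y)$ therefore have squared Hilbert–Schmidt norms at most $CD$ and $CM^2D/K^2$.

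Let $\psi_j$ start from the basis vector $\phi_j$ in (4). By stationarity in $y$, summing over inputs in a unit interval and integrating over all outputs is equivalent, on average, to summing over all inputs at one output point. Thus

$$
\mathbb E\sum_j\|\tilde\psi_j(x)\|^2\le CK^{3/2},\qquad\mathbb E\sum_j\|f_j(x)\|^2\le CK^{-1/2}.
$$

For $\Phi(x)=\mathbb E\sum_j\|\tilde u_j(x)\|^2$, Eq. (A2) and the Cauchy–Schwarz inequality give

$$
\Phi'(x)\ge-C\sqrt K\qquad(x>1/K). \tag{B1}
$$

*Initial flux.* By (5), there is a fixed small square $[0,d_0]^2$ on which, with positive probability, $|W|\ge c$ and $M\le C$. Include among the $\phi_j$ a family of at least $c\sqrt K/b$ disjoint smooth bumps in $[0,d_0]$, each of width $bK^{-1/2}$.

On that event, $\|h\phi_j\|\le CK/b^2$ for $0\le x\le1/K$ and large $K$. If $b$ is a sufficiently large constant, (A4) gives $\|U(x,0)\phi_j-\phi_j\|\le1/2$ in this range. So $\|\tilde u_j(1/K)\|\ge1/2$ for each bump, and $\Phi(1/K)\ge c\sqrt K$.

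By (B1), a bound of this form persists on an interval of $K$-independent length. Convolution with a probability density does not increase the $L^2$ norm, so

$$
g_{xx}\ge\int_{1/K}^\infty\Phi(x)\,dx\ge c\sqrt K.\qquad∎
$$

### 2. $\lambda<1$: proof of Theorem 2

Put $\epsilon=1-\lambda$, so that $v_x=2\Pi-\epsilon$. Choose $V_*$ in the support of the law of $V(0)$, and choose $E_0\in J$ with $W_0=V_*-E_0\ne0$. Take $\varphi\in C_c^\infty(J)$ with $0\le\varphi\le1$ and $\varphi=1$ near $E_0$. Define

$$
B=\varphi(H),\qquad R=(1+ik_x/K)^{-1},\qquad Z=BR^*RB.
$$

Since $H_0$ is elliptic, $\|B\|_\tau<\infty$.

*Mazur inequality.* Let $\mathcal L=[H,\cdot]$, which is self-adjoint for the $\tau$ inner product. In the spectral representation, (2) contains Lorentzians centered at two energies $E_1,E_2$. Keep only the part $Bv_xB$ of $v_x$, and integrate over $|E-E_1|\le\eta$. The product of Lorentzians then gives at least $c\eta/[(E_1-E_2)^2+\eta^2]$. By the Cauchy–Schwarz inequality,

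$$
\int_Jg_{xx}\,dE\ge c\eta\,\|(\mathcal L+i\eta)^{-1}Bv_xB\|_\tau^2\ge c\eta\,\frac{|\tau(ZBv_xB)|^2}{\|(\mathcal L-i\eta)Z\|_\tau^2}. \tag{B2}
$$

The eigenvalues of $H_0(\boldsymbol k)$ have modulus at least $|\boldsymbol k|-|k_x|$, and $(H_0-i)B$ is bounded. Uniformly in $\lambda$, therefore,

$$
\|RB\|_\tau^2\le C\int\frac{1+|k_x|^{1/2}}{1+k_x^2/K^2}\,dk_x\le CK^{3/2}.
$$

Since $[H,R]=K^{-1}R(\partial_xV)R$, the denominator in (B2) is at most $C\eta^2K^{3/2}$. For the numerator,

$$
\tau(ZBv_xB)=2\|\Pi B^2R^*\|_\tau^2-\epsilon\|RB^2\|_\tau^2. \tag{B3}
$$

We claim that $\|\Pi B^2R^*\|_\tau^2\ge c\sqrt K$. Given this, (B3) is at least $c\sqrt K$ when $\epsilon K$ is below a small constant, and (B2) proves the theorem.

*Proof of the claim.* Fix a small $\delta>0$ and assume $\epsilon K\le\delta$. Choose a smooth, $L^2$-normalized $\chi$ with support so small that $|V-V_*|\le2\delta$ on it with positive probability. Work on this event.

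Consider momenta $\boldsymbol q$ with

$$
K\le|q_x|\le2K,\qquad\Big|\frac{q_y^2}{(2-\epsilon)q_x}+\epsilon q_x-W_0\Big|\le\delta.
$$

They fill an area at least $c\delta K^{3/2}$. Let $\Psi=(u,p)$, where

$$
p=\chi e^{i\boldsymbol q\cdot\boldsymbol r},\qquad u=-\frac{k_yp}{(2-\epsilon)q_x}.
$$

Substitution gives $\|(H-E_0)\Psi\|\le3\delta+o(1)$ as $K\to\infty$, and $\|u\|^2\asymp|W_0|/K$.

Set $\Xi=B^2(0,p)-\Psi$. The spectral theorem gives $\|\Xi\|+\|H_0\Xi\|\le C\delta+o(1)$, with $C$ independent of $\delta$. Since $[k_x,B^2]$ is bounded, we also have $\|(k_x-q_x)\Xi\|=O(1)$. Insert these estimates into the identity

$$
(2-\epsilon)\langle\Xi_1,k_x\Xi_1\rangle+\epsilon\langle\Xi_2,k_x\Xi_2\rangle=\langle\Xi_1,(H_0\Xi)_1\rangle-\langle(H_0\Xi)_2,\Xi_2\rangle.
$$

The result is $K\|\Xi_1\|^2\le C\delta^2+o(1)$. For small fixed $\delta$, it follows that

$$
\|\Pi B^2(0,p)\|^2=\|u+\Xi_1\|^2\ge c/K.
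$$

Moreover, $R^*p=(1-iq_x/K)^{-1}p+O(1/K)$ in $L^2$. Completeness of plane waves now gives

$$
\|\Pi B^2R^*\|_\tau^2\ge\mathbb E\int\frac{d^2q}{4\pi^2}\,\big\|\Pi B^2R^*(0,\chi e^{i\boldsymbol q\cdot\boldsymbol r})\big\|^2\ge c\sqrt K.\qquad∎
$$

## Appendix C: Upper bounds on the conductivity

### 1. Channel counting and Theorem 3(b)

Put $m(x)=\sup_y|W(x,y)|$ and $I(x)=\int_0^x\eta\,(m^2+\eta^2)^{-1}dx'$. Let $P_\Lambda$ project onto $|k_y|\le\Lambda$, and consider $e^{\eta x}U(x,0)P_\Lambda U(x,0)^*$. By (A3), this operator lies between 0 and 1.

On a cylinder, let $\mu_x(k_y)$ be its diagonal Fourier matrix elements. In the plane, let $\mu_x$ be the symbol of its expectation conditional on $m$. Conditioning on $m$ preserves stationarity in $y$, so this expectation is a Fourier multiplier. In both cases $0\le\mu_x\le1$.

Let $n(x)=\int\mu_x\,dk_y/2\pi$, read as $L_y^{-1}\sum\mu_x$ on a cylinder. Since $|p|=|\partial_yu|/|w|$, Eq. (A2) gives

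$$
n'\le-I'\int k_y^2\mu_x\frac{dk_y}{2\pi}\le-c\,I'\,(n-1/L_y)_+^3,
$$

where $1/L_y=0$ in the plane. The second inequality holds because the integral is smallest when the lowest modes are filled. Integrating,

$$
n(x)\le1/L_y+C\,I(x)^{-1/2}, \tag{C1}
$$

uniformly as $\Lambda\to\infty$.

In case (b), $I(x)\ge c\eta x$ for all $x$. Near each nodal line $m(x)\le C|x-x_j|$, so $I(x)\ge cx$ beyond a fixed distance $x_1$. Therefore

$$
g_{xx}\le C\int_0^{x_1}\frac{dx}{\sqrt{\eta x}}+C\int_{x_1}^\infty\frac{e^{-\eta x}}{\sqrt x}\,dx\le C\eta^{-1/2}.\qquad∎
$$

### 2. Absorbing slabs

From now on $Y$ is a circle, and $\kappa=2\pi/L_y$. In the complex $x$ plane, set

$$
\mathcal D=\{|x|\le1\}\cup[1,2]\cup\{|x-3|\le1\}.
$$

We consider $W$ that are real for real $x$ and holomorphic inside the two discs, with $W$ and $\partial_yW$ continuous on $\mathcal D\times Y$. Write $|W|_{\mathcal D}=\sup(|W|+|\partial_yW|)$.

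**Lemma 2.** *There are real polynomials $a,b$ and a number $\delta>0$ with the following property. If $W_*=a(x)+b(x)\cos\kappa y$, then*

$$
|W-W_*|_{\mathcal D}<\delta\ \text{ and }\ 0<\eta<\delta\quad\Longrightarrow\quad\|U(4,-1)\|\le\tfrac12.
$$

*Proof.* It suffices to find $a,b$ that are continuous on $\mathcal D$ and holomorphic in its interior. Since $\mathcal D$ has connected complement, Mergelyan's theorem [16] approximates such functions uniformly by polynomials. Symmetrizing makes the polynomials real.

Let $P$ project onto constants in $y$. Choose $F>0$ so small that $T=e^{-\pi k_y^2/2F}$ satisfies $\|T-P\|\le1/8$. Set $b=0$ on both discs, $a=Fx$ on the first and $a=F(3-x)$ on the second. We will choose $\delta\le F/8$ last.

*The junctions.* On the boundary of the lower half of the first disc, $w$ avoids the ray $i[0,\infty)$. Indeed, $\operatorname{Im}w=-\eta$ on the diameter, and $|w-Fx|<2\delta$ on the arc. By the argument principle, $w$ has no zero in this half-disc.

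Truncate (3) to finitely many Fourier modes. The resulting ordinary differential equation is holomorphic in $x$, so its propagator along the diameter equals that along the arc $x=e^{it}$, $-\pi\le t\le0$. On the arc, (3) becomes

$$
2\dot u=xw\,u-k_y(x/w)k_yu,\qquad\operatorname{Re}(x/w)\ge1/(2F).
$$

For fixed $\eta>0$, the equation is uniformly parabolic on both paths. Galerkin approximations of such equations converge to their unique energy solutions [17], so the two exact propagators also agree.

For $w=Fx$, the arc propagator is exactly $T$. Let $u_*$ be the corresponding solution. The energy estimate for the difference is

$$
\frac d{dt}\|u-u_*\|^2\le C\|u-u_*\|^2+C\delta^2\big(\|u_*\|^2+\|\partial_yu_*\|^2\big).
$$

The last bracket has a bounded integral for normalized initial data, so $\|U(1,-1)-T\|\le C\delta$. Using the upper arc $x=3+e^{-it}$ gives $\|U(4,2)-T\|\le C\delta$ in the same way.

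*The middle segment.* Let $\alpha$ be the first zero of the Bessel function $J_0$. On $[1,2]$, choose a continuous $b\ge0$ that vanishes at the ends and has $\int b=2\alpha$. Choose a continuous $a\ge\max(F,2b)$, equal to $F$ at the ends. We can make $\int_1^2dx/a$ as small as we wish.

On this segment, $|w|\ge a/4$ and $|\partial_yw|\le(\kappa+1)a$. For a normalized constant $\phi$, use the trial function $u_0=\exp(-\frac i2\int_1^xW_*)\phi$ in (A4). Its residual is

$$
(2k_x+h)u_0=(w-W_*)u_0-k_yw^{-1}k_yu_0.
$$

This has norm at most $2\delta+C_\kappa/a$, where $C_\kappa$ depends only on $\kappa$. Furthermore, $Pu_0(2)=0$, because the mean of $e^{-i\alpha\cos\kappa y}$ is $J_0(\alpha)=0$. We can therefore arrange that $\|PU(2,1)P\|\le1/8$.

All the propagators are contractions, so $\|U(4,-1)\|\le3/8+C\delta$. Taking $\delta$ small finishes the proof. ∎

### 3. Gaussian disorder and Theorem 3(a)

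The Gaussian ensemble is entire in $x$. The support of a centered Gaussian measure is the closure of its Cameron–Martin space [18], which here consists of Gaussian convolutions of $L^2$ functions.

Gaussian convolution in $x$ is a bijection on polynomials. Truncating a polynomial far away changes its convolution arbitrarily little on $\mathcal D$. Convolution in $y$ multiplies $\cos\kappa y$ by a nonzero constant. Hence $E+W_*$ lies in the support, and

$$
\pi_0=\mathbb P\big(|W-W_*|_{\mathcal D}<\delta/8\big)>0.
$$

Call a slab of length 5 *absorbing* if the corresponding translate of $W$ is within $\delta/2$ of $W_*$. Let $N(x)$ be the largest number of disjoint absorbing slabs in $[1,x]$.

For a given slab, let $V_R$ be the part of $V$ generated by noise within distance $R$ of it. The Gaussian tail and Markov's inequality give

$$
\mathbb P\big(|V-V_R|_{\mathcal D}>\delta/8\big)\le Ce^{-cR^2}.
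$$

For large $R$, it follows that $|V_R-E-W_*|_{\mathcal D}<\delta/4$ with probability at least $\pi_0/2$.

Now take $R=\sqrt x/2$, and place $\lfloor R\rfloor$ slabs in $[1,x]$ at spacing $3R$. For large $x$ their fields $V_R$ are independent, so

$$
\mathbb E\,4^{-N(x)}\le(1-3\pi_0/8)^{\lfloor R\rfloor}+CRe^{-cR^2}\le Ce^{-c\sqrt x}. \tag{C2}
$$

Let $M_1=1+\sup_{[0,1]\times Y}|W|$. Equation (C1) gives $\|U(x,0)\|_{\rm HS}^2\le CM_1(\eta x)^{-1/2}$ for $x\le1$. For $x>1$, Lemma 2 gives $\|U(x,1)\|^2\le4^{-N(x)}$. Therefore

$$
g_{xx}\le C\eta^{-1/2}\,\mathbb E\Big[M_1\Big(1+\int_1^\infty4^{-N(x)}dx\Big)\Big].
$$

The expectation is finite by (C2) and the Cauchy–Schwarz inequality. ∎

## Appendix D: Proof of Theorem 4

*Absolute continuity.* Let $f=(f_1,0)$ be supported in a strip of length $\ell$, and let $\psi=Gf$. Equation (A2) gives $\sup_x\|u(x)\|\le\sqrt\ell\,\|f\|$. Hence

$$
|\langle f,Gf\rangle|\le\ell\|f\|^2
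$$

for all $E$ and $\eta$, so the spectral measure of $f$ is absolutely continuous. Every vector in the singular subspace consequently has $u=0$.

Take such a vector $(0,p)$ with bounded spectral support. Then $H(0,p)=(k_yp,Vp)$ is another such vector, which forces $\partial_yp=0$. Repeating the argument gives $\partial_y(Vp)=0$, and so $p\,\partial_yV=0$. Almost surely, $\partial_yV$ is a nonzero real-analytic function. Hence $p=0$, and the singular subspace is trivial.

*Trapping.* By (C2), almost surely there are infinitely many disjoint absorbing slabs to the right at every rational energy. Each one satisfies Lemma 2 for all energies within $\delta/2$. Covering a compact energy interval by finitely many such windows gives, for all $r$ and $E_1$,

$$
\theta(X):=\sup_{|E|\le E_1,\ 0<\eta<\delta}\|U(X,r)\|^2\longrightarrow0\qquad(X\to\infty).
$$

By density, it suffices to prove (9) for a normalized, smooth $\Psi$ supported in $|x|\le r$. Since $v_x\ge0$, the probability to the right of any fixed line is nondecreasing in time. Thus nothing ever reaches $x<-r$.

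For $X>r$, the supremum of $P_X(t)=\|1_{x>X}e^{-iHt}\Psi\|^2$ equals its Abel limit. Plancherel's theorem gives

$$
\sup_{t\ge0}P_X(t)=\lim_{\eta\to0}\frac\eta\pi\int\|1_{x>X}G\Psi\|^2\,dE.
$$

With $\psi=G\Psi$, Eq. (A3) implies

$$
\eta\|1_{x>X}\psi\|^2=\|u(X)\|^2\le\|U(X,r)\|^2\,\eta\|\psi\|^2.
$$

The probability measures $(\eta/\pi)\|G\Psi\|^2dE$ converge weakly to the spectral measure $\mu_\Psi$. Therefore

$$
\sup_{t\ge0}P_X(t)\le\theta(X)+\mu_\Psi(|E|\ge E_1).
$$

Letting first $X\to\infty$ and then $E_1\to\infty$ proves (9). ∎
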